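\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bfD}{\mathbf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\frE}{\mathfrak E}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Well-posedness for Manton's equation]{A short proof of global well-posedness for Manton's Chern-Simons-Schr\"odinger equation}
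\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manton's Chern-Simons-Schr\"odinger equation is a first-order model for the motion of abelian Higgs vortices in the plane. Zhao recently proved that it is globally well-posed in DeTurck gauge for finite-energy Coulomb data whose Gauss tension field lies in $H^1\cap L^\infty$, using a geometric Littlewood-Paley theory and Strichartz estimates.

We give a short proof of this theorem by energy estimates and compactness. The main ingredient is an exact identity for the $L^2$-distance between two solutions, which comes from the self-dual form of the equation. The proof needs neither the Coulomb condition nor the extra regularity of the Gauss tension field. It also shows that the solution differs from its initial data by a continuous curve in $H^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

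Manton \cite{Manton} proposed the Chern-Simons-Schr\"odinger equation to describe vortices moving without dissipation in a planar superconductor. Its unknowns are a complex scalar field $\phi$ and a real potential $(A_t,A_1,A_2)$ on $\R\times\R^2$. With $\bfD_\mu=\partial_\mu-iA_\mu$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and a fixed coupling constant $\lambda>0$, the equation reads
\begin{equation}\tag{CSS}\label{CSS}
\begin{split}
\Bigl(i\bfD_t+\bfD^j\bfD_j+\tfrac\lambda2(1-|\phi|^2)\Bigr)\phi&=0,\\
F_{t1}&=-\Im(\overline\phi\bfD_2\phi)-\partial_1F_{12},\\
F_{t2}&=+\Im(\overline\phi\bfD_1\phi)-\partial_2F_{12},
\end{split}
\end{equation}
where repeated Latin indices are summed over $1,2$. We write $A=(A_1,A_2)$ and call $u=(A,\phi)$ a \textit{configuration}. Three quantities are formally conserved: the \textit{abelian Higgs energy}, the \textit{topological degree} and the \textit{Gauss tension field},
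\begin{align*}
\cE[u]&:=\tfrac12\int_{\R^2}|\bfD_1\phi|^2+|\bfD_2\phi|^2+|F_{12}|^2+\tfrac\lambda4(1-|\phi|^2)^2\,dx,\\
\deg[u]&:=\tfrac1{2\pi}\int_{\R^2}(1-|\phi|^2)F_{12}+2\Im(\overline{\bfD_1\phi}\,\bfD_2\phi)\,dx,\\
G&:=\tfrac12(1-|\phi|^2)-F_{12}.
\end{align*}
Manton's original model is the case $G=0$. Zhao \cite{Zhao} proved global well-posedness for \eqref{CSS} at the regularity of the energy. The purpose of this article is to give a short and self-contained proof of that theorem.

\subsection{The Cauchy problem}

As in \cite{Zhao}, we fix the gauge by the \textit{DeTurck condition}
\begin{equation}\tag{D}\label{D}
A_t=\partial^jA_j,
\end{equation}
so that the configuration $u$ is the only unknown, and we prescribe $u(0)=u^\ini$. Solutions are understood in the sense of distributions.\footnote{In \cite{Zhao}, the last two equations of \eqref{CSS} in the gauge \eqref{D} are displayed as a heat system for $A$. That system results from substituting $\partial_j\partial^\ell A_\ell=\Delta A_j-\partial^\ell F_{\ell j}$ and $\partial_jF_{12}=-\Re(\overline\phi\bfD_j\phi)-\partial_jG$. These identities hold for every configuration, so the two forms have the same solutions.} We use two phase spaces.

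\begin{definition}\label{def:spaces}
Let $\frX$ be the set of configurations $(A,\phi)\in H^1_\loc(\R^2)$ such that $A\in L^4$ and $\nabla A,\ \bfD\phi,\ 1-|\phi|^2\in L^2$. We give it the metric
\[
\dist_\frX(u,u'):=\|A-A'\|_{L^4\cap\dot H^1}+\|\phi-\phi'\|_{L^2+L^\infty}+\|\bfD\phi-\bfD'\phi'\|_{L^2}+\|G-G'\|_{L^2},
\]
where primed quantities are formed from $u'$. Let $\frE:=\{u\in\frX:G\in H^1\cap L^\infty\}$, with the metric obtained by measuring $G-G'$ in $H^1\cap L^\infty$ instead of $L^2$.
\end{definition}

The space $\frE$, with this topology, is the space of finite-energy configurations of \cite{Zhao}. The larger space $\frX$ places no condition on $G$ beyond what finite energy provides.

\begin{theorem}\label{thm:main}
Let $\frY$ be either $\frE$ or $\frX$. The Cauchy problem for \eqref{CSS} in the gauge \eqref{D} has the following properties.
\begin{itemize}
\item \textup{(Existence).} Every $u^\ini\in\frY$ is the initial value of a solution $u\in C_t([0,\infty)\to\frY)$. Moreover, $u-u^\ini\in C_t([0,\infty)\to H^1)$.
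\item \textup{(Unconditional uniqueness).} For every $T>0$, no other solution in $C_t([0,T]\to\frY)$ has this initial value.
\item \textup{(Continuous dependence).} For every $T>0$, the map $u^\ini\mapsto u$ is continuous from $\frY$ to $C_t([0,T]\to\frY)$.
\item \textup{(Conservation laws).} For every $t\geq0$,
\[
\cE[u(t)]=\cE[u^\ini],\qquad\deg[u(t)]=\deg[u^\ini],\qquad G(t)=G^\ini.
\]
\end{itemize}
\end{theorem}

The main theorem of \cite{Zhao} follows by taking $\frY=\frE$ and restricting to data with $\partial^jA^\ini_j=0$. That the solution should stay in the affine space $u^\ini+H^1$ is suggested in the remark following that theorem.

\begin{remark}
In the course of the proof, \cite{Zhao} also obtains higher regularity, frequency envelope bounds and Strichartz bounds. These are not part of the well-posedness statement, and we neither use nor reprove them.
\end{remark}

\subsection{Background and comparison to earlier work}

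\subsubsection*{Manton's equation}

On a closed surface, Demoulini \cite{Demoulini} constructed global solutions for data $(A,\phi)\in H^1\times H^2$. Demoulini and Stuart \cite{DS} then studied the adiabatic limit, using the Hamiltonian form of the equation and the self-dual structure found by Bogomol'nyi \cite{Bogomolnyi}. We use both of these structures.

To our knowledge, \cite{Zhao} contains the only previous proof of well-posedness in $\frE$. It extends each solution by a covariant heat flow, passes to a caloric gauge, and propagates frequency envelopes with the help of Strichartz estimates with loss. Rough solutions are then obtained as limits of smooth ones. We keep from \cite{Zhao} the formulation of the problem and the idea of comparing two solutions at the level of $L^2$ with a logarithmic loss. The elementary calculations behind \eqref{vorticity} and Lemma \ref{lem:gauss} also appear there.

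\subsubsection*{Non-linear Schr\"odinger equations}

Our plan is the classical one for the cubic Schr\"odinger equation on a planar domain; see Cazenave \cite[Chapter 3]{Cazenave}. One constructs weak solutions by compactness and proves that they are unique. Conservation of energy follows by reversing time, and it upgrades weak convergence to strong convergence. The last step of our uniqueness proof is the argument of Yudovich \cite{Yudovich}, which was brought to Schr\"odinger equations by Vladimirov \cite{Vladimirov} and Ogawa \cite{Ogawa}. Splitting the scalar field by its amplitude and working with $H^1$-perturbations of a background are familiar from the Gross-Pitaevskii equation \cite{Gerard,BS}.

\subsubsection*{Other gauged Schr\"odinger equations}

Guo, Nakamitsu and Strauss \cite{GNS} used compactness to construct finite-energy solutions of the Maxwell-Schr\"odinger system. For the Jackiw-Pi model, uniqueness in $H^1$ is due to Huh \cite{Huh}, large-data local well-posedness in $H^1$ to Lim \cite{Lim}, and small-data local well-posedness at low regularity, in a parabolic gauge, to Liu, Smith and Tataru \cite{LST}. The last three works use dispersive estimates.

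\subsection{Overview of the argument}

The classical plan meets three obstacles for \eqref{CSS}. A frequency cut-off breaks gauge invariance, the non-linearity contains derivatives, and the gauge \eqref{D} is not reversible.

\subsubsection*{An energy-conserving truncation}

Identify $A$ with $A_1+iA_2$. Then \eqref{CSS} takes the form
\begin{equation}\tag{H}\label{H}
\partial_tu=-i\nabla\cE[u]+\Gamma_uA_t,\qquad\Gamma_u\chi:=\bigl((\partial_1+i\partial_2)\chi,\ i\chi\phi\bigr),
\end{equation}
where $\Gamma_u\chi$ is the infinitesimal gauge transformation generated by a real function $\chi$. We cut off the frequencies of $\nabla\cE[u]$ and of $A_t$, but not those of the product $A_t\phi$. The second term is then still a gauge transformation, so the energy is exactly conserved. The truncated equation is an ODE on $u^\ini+H^1$, even for rough data.

\subsubsection*{The difference identity}

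The field $\eta=(\bfD_1+i\bfD_2)\phi$ is a holomorphic quadratic polynomial in $u$. Because of this, the derivatives of $\psi$ cancel in the $L^2$-estimate for the difference $(a,\psi)$ of two solutions with the same data. When $\lambda=1$, for example,
\[
\frac12\frac d{dt}\int|a|^2+|\psi|^2\,dx+\int|\dv a|^2\,dx=\Re\int\overline{(\eta+\eta')}\,a\psi\,dx+\int\dv a\,\Im(\overline\phi\psi)\,dx.
\]
The left side controls $\dv a$, and conservation of $G$ controls $\curl a$. Thus $a$ is controlled in $H^1$, which is enough for Yudovich's argument.

\subsubsection*{Reversing time}

We prove existence and uniqueness for either sign of the Hamiltonian term, and in every gauge $A_t=\dv A+f$ with prescribed $f$. (Compare the gauge source functions of general relativity \cite{Friedrich}.) This adds no difficulty, and the time reversal of a solution in the gauge \eqref{D} solves an equation of this family.

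\subsection{Outline of the article}

\begin{itemize}
\item Section \ref{sec:prelim} sets up the energy on the affine space $u+H^1$ and defines weak solutions.
\item Section \ref{sec:exist} constructs weak solutions which obey the energy inequality.
\item Section \ref{sec:unique} proves the difference identity and uniqueness.
\item Section \ref{sec:flow} proves conservation of energy and continuous dependence, and completes the proof of Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\subsubsection*{Complex notation}

A real vector field $(a_1,a_2)$ is identified with $a=a_1+ia_2$, so that configurations take values in $\C^2$. We put $\dv a=\partial_1a_1+\partial_2a_2$ and $\curl a=\partial_1a_2-\partial_2a_1$, and
\[
\partial_\pm:=\partial_1\pm i\partial_2,\qquad\bfD_+:=\bfD_1+i\bfD_2=\partial_+-iA,\qquad\bfD_-:=\bfD_1-i\bfD_2=\partial_--i\overline A.
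\]
To a configuration we attach the fields
\[
B:=\curl A,\qquad\rho:=\tfrac12(1-|\phi|^2),\qquad J_j:=\Im(\overline\phi\bfD_j\phi),\qquad\eta:=\bfD_+\phi,
\]
so that $G=\rho-B$. The energy is a squared Hilbert norm:
\[
\cE[u]=\tfrac12\|\cF[u]\|_{L^2}^2,\qquad\cF[u]:=(\bfD_1\phi,\ \bfD_2\phi,\ B,\ \sqrt\lambda\,\rho).
\]
The map $\cF:\frX\to L^2$ is continuous, and hence so are the energy and the degree.

We use the real inner product $\langle g,h\rangle:=\Re\int_{\R^2}\overline g\cdot h\,dx$ and its extension to $H^{-1}\times H^1$. Note that $\langle ig,g\rangle=0$ and that the adjoint of $\bfD_-$ is $-\bfD_+$. All implicit constants may depend on $\lambda$.

\subsubsection*{Function spaces}

We will often use the Sobolev and interpolation inequalities and the div-curl identity,
\begin{equation}\label{sobolev}
\|v\|_{L^4}^2\lesssim\|v\|_{H^{1/2}}^2\leq\|v\|_{L^2}\|v\|_{H^1},\qquad\|\nabla a\|_{L^2}^2=\|\dv a\|_{L^2}^2+\|\curl a\|_{L^2}^2,
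\end{equation}
for $v,a\in H^1(\R^2)$. Space-time norms are taken over $[0,T]\times\R^2$. Let
\[
W:=\{v\in L^2_tH^1_x:\partial_tv\in L^2_tH^{-1}_x\}.
\]
We need three standard facts about this Hilbert space \cite[Chapter III, \S\S1--2]{Temam}.
\begin{itemize}
\item $W$ embeds continuously in $C_tL^2_x$.
\item For $v,w\in W$, the function $\langle v,w\rangle$ is absolutely continuous, with derivative $\langle\partial_tv,w\rangle+\langle\partial_tw,v\rangle$.
\item (Aubin-Lions lemma). Bounded subsets of $W$ are precompact in $L^2_\loc([0,T]\times\R^2)$.
\end{itemize}

\subsection{Covariant identities and inequalities}

\begin{lemma}[Covariant identities]
Every configuration in $H^1_\loc$ satisfies, in the sense of distributions,
\begin{gather}
\bfD^j\bfD_j\phi=\bfD_-\eta-B\phi,\qquad iJ-\partial_+\rho=\overline\phi\eta,\label{factor}\\
2\rho B+2\Im(\overline{\bfD_1\phi}\,\bfD_2\phi)=\curl(A+J).\label{vorticity}
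\end{gather}
\end{lemma}

\begin{proof}
Each term depends continuously on $u\in H^1_\loc$ as a distribution, so we may assume that $u$ is smooth. From $[\bfD_1,\bfD_2]=-iB$ we get $\bfD_-\bfD_+=\bfD^j\bfD_j+B$ and $\curl J=2\Im(\overline{\bfD_1\phi}\,\bfD_2\phi)-B|\phi|^2$. These are the first and third identities. The second follows from $\overline\phi\bfD_j\phi=-\partial_j\rho+iJ_j$.
\end{proof}

\begin{lemma}[Multiplier bounds]\label{lem:mult}
Let $u\in\frX$ and $\cE[u]\leq M$. Then
\begin{equation}\label{amplitude}
|\phi|\leq1+h\qquad\text{for some $h\geq0$ with }\|h\|_{H^1}\lesssim_M1.
\end{equation}
Multiplication by $\phi$ or $\overline\phi$ maps $H^{1/2}\to L^2$ and $L^2\to H^{-1/2}$ with norm $\lesssim_M1$. Multiplication by $A_j$ does so with norm $\lesssim\|A\|_{L^4}$.
\end{lemma}

\begin{proof}
Take $h=\max(|\phi|-1,0)$. Then $h\leq|\rho|$, and $|\nabla h|\leq|\bfD\phi|$ because $|\phi|\partial_j|\phi|=\Re(\overline\phi\bfD_j\phi)$. The bounds from $H^{1/2}$ to $L^2$ follow from H\"older's inequality and \eqref{sobolev}, and the others follow by duality.
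\end{proof}

\begin{lemma}[Weak continuity]\label{lem:weak}
If $u^n\to u$ in $L^2_\loc$ and $\cF[u^n]$ is bounded in $L^2$, then $\cF[u^n]\rightharpoonup\cF[u]$ in $L^2$. This holds both on $\R^2$ and on $[0,T]\times\R^2$.
\end{lemma}

\begin{proof}
The non-linear terms in $\cF[u]$ are quadratic and contain no derivatives. Hence $\cF[u^n]\to\cF[u]$ in the sense of distributions.
\end{proof}

\subsection{The energy on affine Sobolev spaces}

Let $u=(A,\phi)$ and $v=(a,\psi)$ belong to $H^1_\loc$. The fields attached to $u'=u+v$ are
\begin{equation}\label{expand}
\begin{split}
\bfD_j'\phi'&=\bfD_j\phi+\partial_j\psi-iA_j\psi-ia_j(\phi+\psi),\\
B'&=B+\curl a,\\
\rho'&=\rho-\Re(\overline\phi\psi)-\tfrac12|\psi|^2.
\end{split}
\end{equation}

\begin{lemma}\label{lem:affine}
Let $u\in\frX$. Then $v\mapsto u+v$ is continuous from $H^1$ to $\frX$, and the following hold.
\begin{itemize}
\item \textup{(Gradient).} The map $v\mapsto\cE[u+v]$ is a continuous real polynomial on $H^1$. Its differential at $v$ is $\langle\nabla\cE[u+v],\,\cdot\,\rangle$, where
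\begin{equation}\label{gradient}
\nabla\cE[u]:=\bigl(-J-i\partial_+B,\ -\bfD^j\bfD_j\phi-\lambda\rho\phi\bigr).
\end{equation}
\item \textup{(Coercivity).} If $v=(a,\psi)\in H^1$ and $\cE[u],\ \cE[u+v],\ \|A\|_{L^4}\leq M$, then
\begin{equation}\label{coercive}
\|v\|_{H^1}\lesssim_M1+\|v\|_{L^2}+\|\dv a\|_{L^2}.
\end{equation}
\item \textup{(Degree).} We have $\deg[u+v]=\deg[u]$ for all $v\in H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{expand}, \eqref{sobolev} and Lemma \ref{lem:mult}, the map $v\mapsto\cF[u+v]$ is a continuous quadratic polynomial from $H^1$ to $L^2$. This gives the continuity into $\frX$ and shows that the energy is a continuous polynomial. Its differential at $v=0$ is
\[
\langle\bfD^j\phi,\bfD_j\psi-ia_j\phi\rangle+\langle B,\curl a\rangle-\lambda\langle\rho\phi,\psi\rangle=\langle\nabla\cE[u],(a,\psi)\rangle,
\]
and the same calculation applies at any other base point.

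For coercivity, solve the first two lines of \eqref{expand} for $\partial_j\psi$ and $\curl a$. Applying Lemma \ref{lem:mult} to $A$ and to $\phi+\psi$ gives
\[
\|\nabla\psi\|_{L^2}+\|\curl a\|_{L^2}\lesssim_M1+\|v\|_{H^{1/2}}.
\]
Now \eqref{coercive} follows from \eqref{sobolev} and Young's inequality.

By continuity, it suffices to prove the last claim for $v\in C_c^\infty$. By \eqref{vorticity}, the integrands defining $\deg[u+v]$ and $\deg[u]$ then differ by the curl of a compactly supported field. So their integrals agree.
\end{proof}

By \eqref{gradient}, the equation \eqref{H} reads
\begin{equation}\label{components}
\begin{split}
\partial_tA&=iJ-\partial_+B+\partial_+A_t,\\
\partial_t\phi&=i\partial^j(\bfD_j\phi)+A^j\bfD_j\phi+i\lambda\rho\phi+iA_t\phi,
\end{split}
\end{equation}
which is \eqref{CSS}. The right side is built from derivatives of the components of $(\cF[u],A_t)$, and from products of these components with $\phi$, $\overline\phi$ or $A_j$. In particular, if $\cE[u]\leq M$, then Lemma \ref{lem:mult} gives
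\begin{equation}\label{rhs}
\|\nabla\cE[u]\|_{H^{-1}}\lesssim_M1+\|A\|_{L^4},\qquad\|\Gamma_u\chi\|_{H^{-1}}\lesssim_M\|\chi\|_{L^2}.
\end{equation}
Substituting \eqref{factor} and $B=\rho-G$ into \eqref{gradient}, we obtain the \textit{self-dual form} of the Hamiltonian vector field,
\begin{equation}\label{selfdual}
-i\nabla\cE[u]=\bigl(\overline\phi\eta,\ i\bfD_-\eta+i(\lambda-1)\rho\phi\bigr)+\Gamma_uG.
\end{equation}

\subsection{Weak solutions}

For $1\leq N<\infty$, let $P_N$ be the Fourier projection to $\{|\xi|\leq N\}$, and let $P_\infty$ be the identity. These are orthogonal projections on every $H^s$, and they preserve real-valued functions. Given $T>0$, a sign $\sigma\in\{\pm1\}$, a real function $f\in C_tL^2_x$ and data $u^\ini\in\frX$, consider
\begin{equation}\tag{$\mathrm H_N$}\label{HN}
\partial_tu=-i\sigma P_N\nabla\cE[u]+\Gamma_uA_t,\qquad A_t=P_N(\dv A+f),\qquad u(0)=u^\ini.
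\end{equation}
We write $(\mathrm H_\infty)$ for the case $N=\infty$. The system \eqref{CSS}, \eqref{D} is $(\mathrm H_\infty)$ with $\sigma=1$ and $f=0$.

\begin{definition}
A \textit{weak solution} of \eqref{HN} is a curve $u=u^\ini+v$ with $v\in W$ and $v(0)=0$, such that $\cE[u(t)]$ is essentially bounded on $[0,T]$ and the equation holds in the sense of distributions. It obeys the \textit{energy inequality} if $\cE[u(t)]\leq\cE[u^\ini]$ for almost every $t$.
\end{definition}

By \eqref{rhs}, both sides of the equation then lie in $L^2_tH^{-1}_x$, so it holds in $H^{-1}$ for almost every $t$.

\section{Existence of weak solutions}\label{sec:exist}

In this section $T$, $\sigma$ and $f$ are fixed. Our goal is the following.

\begin{proposition}[Existence]\label{prop:exist}
For every $u^\ini\in\frX$, the equation $(\mathrm H_\infty)$ has a weak solution which obeys the energy inequality.
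\end{proposition}

We prove a bound which is uniform in $N$, solve \eqref{HN} for finite $N$, and pass to the limit.

\begin{lemma}[A priori bound]\label{lem:apriori}
Let $1\leq N\leq\infty$, and let $u=u^\ini+v$ be a weak solution of \eqref{HN} which obeys the energy inequality. If
\begin{equation}\label{M}
T+\cE[u^\ini]+\|A^\ini\|_{L^4\cap\dot H^1}+\|f\|_{L^\infty_tL^2_x}\leq M,
\end{equation}
then $\|v\|_{L^\infty_tL^2_x}+\|v\|_W\lesssim_M1$, uniformly in $N$.
\end{lemma}

\begin{proof}
Write $v=(a,\psi)$. The equation shows that $\partial_ta$ lies in the range of $P_N$, so $P_Na=a$. Hence
\[
\langle\partial_+A_t,a\rangle=-\langle A_t,\dv a\rangle=-\|\dv a\|_{L^2}^2-\langle\dv A^\ini+f,\dv a\rangle.
\]
Pairing the equation with $v$ gives
\[
\frac12\frac d{dt}\|v\|_{L^2}^2+\|\dv a\|_{L^2}^2=-\sigma\langle iP_N\nabla\cE[u],v\rangle-\langle\dv A^\ini+f,\dv a\rangle+\langle iA_t\phi,\psi\rangle.
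\]
By \eqref{rhs}, the definition of $A_t$ and Lemma \ref{lem:mult},
\[
\|\nabla\cE[u]\|_{H^{-1}}\lesssim_M1+\|v\|_{H^{1/2}},\qquad\|A_t\|_{L^2}\lesssim_M1+\|v\|_{H^1},\qquad\|\phi\psi\|_{L^2}\lesssim_M\|v\|_{H^{1/2}}.
\]
Thus, for any $\varepsilon>0$, the right side is at most
\[
C_M(1+\|v\|_{H^{1/2}})\|v\|_{H^1}\leq\varepsilon\|v\|_{H^1}^2+C_{M,\varepsilon}(1+\|v\|_{L^2}^2).
\]
We apply \eqref{coercive} with base point $u^\ini$ and take $\varepsilon$ small, to find
\[
\frac d{dt}\|v\|_{L^2}^2+\|\dv a\|_{L^2}^2\lesssim_M1+\|v\|_{L^2}^2.
\]
Gronwall's inequality bounds $v$ in $L^\infty_tL^2_x$ and $\dv a$ in $L^2_{t,x}$. Then \eqref{coercive} bounds $v$ in $L^2_tH^1_x$, and \eqref{rhs} bounds $\partial_tv$ in $L^2_tH^{-1}_x$.
\end{proof}

\begin{lemma}[The truncated flow]\label{lem:ode}
Let $N<\infty$ and $u^\ini\in\frX$. Then \eqref{HN} has a solution $u=u^\ini+v$ with $v\in C^1_t([0,T]\to H^1)$, and its energy is constant.
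\end{lemma}

\begin{proof}
The map $\chi\mapsto\chi\phi^\ini$ is bounded from $H^2$ to $H^1$. This follows from \eqref{amplitude}, the embedding $H^2\subset L^\infty\cap W^{1,4}$ and the formula
\[
\partial_j(\chi\phi^\ini)=\partial_j\chi\,\phi^\ini+\chi\,\bfD_j^\ini\phi^\ini+i\chi A_j^\ini\phi^\ini.
\]
Multiplication is also bounded from $H^2\times H^1$ to $H^1$, and $P_N$ is bounded from $H^{-1}$ to $H^2$. By Lemma \ref{lem:affine}, the right side of \eqref{HN} is therefore a continuous polynomial in $v\in H^1$ with values in $H^1$, whose coefficients are continuous in $t$. The Picard-Lindel\"of theorem gives a solution, which continues as long as $\|v\|_{H^1}$ stays bounded.

For real $\chi\in H^2$, the derivative of $\cF$ in the direction $\Gamma_u\chi$ is $(i\chi\bfD_1\phi,i\chi\bfD_2\phi,0,0)$, by \eqref{expand}. This is orthogonal to $\cF[u]$, so $\langle\nabla\cE[u],\Gamma_u\chi\rangle=0$. Consequently
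\[
\frac d{dt}\cE[u]=-\sigma\langle P_N\nabla\cE[u],iP_N\nabla\cE[u]\rangle+\langle\nabla\cE[u],\Gamma_uA_t\rangle=0.
\]
Lemma \ref{lem:apriori} now bounds $\|v\|_{L^2}$ on the interval of existence. Since $P_Na=a$, we have $\|\dv a\|_{L^2}\leq N\|v\|_{L^2}$, so \eqref{coercive} bounds $\|v\|_{H^1}$. Hence the solution exists on all of $[0,T]$.
\end{proof}

We allow the data to vary in the next lemma, since it will also be used for continuous dependence.

\begin{lemma}[Compactness]\label{lem:compact}
Let $u^{n,\ini}\to u^\ini$ in $\frX$, and let $N_n\in[1,\infty]$ tend to infinity. Let $u^n=u^{n,\ini}+v^n$ be weak solutions of $(\mathrm H_{N_n})$ which obey the energy inequality. Then a subsequence of $v^n$ converges weakly in $W$ to some $v$, and $u=u^\ini+v$ is a weak solution of $(\mathrm H_\infty)$ which obeys the energy inequality.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori} and the Aubin-Lions lemma, we may assume that $v^n\rightharpoonup v$ in $W$ and $u^n\to u$ in $L^2_\loc([0,T]\times\R^2)$. The embedding $W\subset C_tL^2_x$ gives $v(0)=0$. By Lemma \ref{lem:weak}, and because the projections $P_{N_n}$ converge strongly to the identity,
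\[
\cF[u^n]\rightharpoonup\cF[u],\qquad A_t^n\rightharpoonup A_t:=\dv A+f\qquad\text{in }L^2_{t,x}.
\]
Since $\cE[u^{n,\ini}]\to\cE[u^\ini]$, weak lower semicontinuity gives $\int_I\cE[u]\,dt\leq|I|\,\cE[u^\ini]$ for every interval $I\subseteq[0,T]$. This is the energy inequality.

In each product in \eqref{components}, one factor converges strongly in $L^2_\loc$ and the other converges weakly in $L^2$. Hence $\nabla\cE[u^n]\to\nabla\cE[u]$ and $\Gamma_{u^n}A_t^n\to\Gamma_uA_t$ in the sense of distributions. By \eqref{rhs}, both limits hold weakly in $L^2_tH^{-1}_x$. It follows that $P_{N_n}\nabla\cE[u^n]\rightharpoonup\nabla\cE[u]$ as well, so $u$ solves $(\mathrm H_\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Apply Lemma \ref{lem:compact} to the solutions given by Lemma \ref{lem:ode}, with $N_n=n$ and $u^{n,\ini}=u^\ini$.
\end{proof}

\section{Difference estimates and uniqueness}\label{sec:unique}

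From now on $N=\infty$. The main result of this section is the following.

\begin{proposition}[Uniqueness]\label{prop:unique}
For given $T$, $\sigma$, $f$ and $u^\ini\in\frX$, the equation $(\mathrm H_\infty)$ has at most one weak solution.
\end{proposition}

After proving it, we check that the class of weak solutions contains every solution in $C_t([0,T]\to\frX)$.

\subsection{The difference identity}

\begin{lemma}[Conservation of the Gauss tension field]\label{lem:gauss}
Every weak solution of $(\mathrm H_\infty)$ satisfies $G(t)=G^\ini$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Taking the curl of $\partial_tA=\sigma(iJ-\partial_+B)+\partial_+A_t$ gives $\partial_tB=\sigma\dv J$. Next, let $\zeta\in C_c^\infty(\R^2)$ be real and put $\psi=\phi-\phi^\ini$. Then
\[
\int\zeta(\rho-\rho^\ini)\,dx=-\tfrac12\langle\psi,\zeta(\psi+2\phi^\ini)\rangle,
\]
and both entries on the right lie in $W$. We may therefore differentiate. The real potential $\sigma\lambda\rho+A_t$ drops out, and we obtain
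\[
\frac d{dt}\int\zeta\rho\,dx=-\langle\partial_t\phi,\zeta\phi\rangle=\sigma\langle i\bfD^j\phi,\partial_j\zeta\,\phi+\zeta\bfD_j\phi\rangle=-\sigma\int J^j\partial_j\zeta\,dx.
\]
Thus $\partial_t\rho=\sigma\dv J$, and so $\partial_tG=0$. Finally, $G(t)$ is a continuous curve of distributions because $u-u^\ini\in C_tL^2_x$.
\end{proof}

\begin{lemma}[Difference identity]\label{lem:identity}
Let $u,u'$ be weak solutions of $(\mathrm H_\infty)$ with the same $\sigma$, $f$ and $u^\ini$. Put $(a,\psi):=u-u'$ and $y:=\|a\|_{L^2}^2+\|\psi\|_{L^2}^2$. Then $\curl a=\rho-\rho'$ and, for almost every $t$,
\begin{equation}\label{identity}
\frac12\frac{dy}{dt}+\|\dv a\|_{L^2}^2=\sigma\langle\eta+\eta',a\psi\rangle+\bigl\langle i\bigl(\dv a+\sigma(\lambda-1)\curl a\bigr)\phi,\psi\bigr\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:gauss} gives $G=G'$, that is, $\curl a=\rho-\rho'$. The gauge condition gives $A_t-A_t'=\dv a$. By \eqref{selfdual}, the equation for $u$ is
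\begin{equation}\label{sd-eq}
\partial_tA=\sigma\overline\phi\eta+\partial_+(A_t+\sigma G),\qquad\partial_t\phi=i\sigma\bfD_-\eta+iV\phi,
\end{equation}
where $V:=A_t+\sigma G+\sigma(\lambda-1)\rho$ is real. We subtract the equation for $u'$ and pair with $(a,\psi)\in W$. For almost every $t$, each term lies in $H^{-1}$ by Lemma \ref{lem:mult}, so we may treat the terms separately.

The gradient terms contribute $\langle\partial_+\dv a,a\rangle=-\|\dv a\|_{L^2}^2$. Since $\langle iV'\psi,\psi\rangle=0$, the potential terms contribute $\langle i(V-V')\phi,\psi\rangle$, which is the last term in \eqref{identity}.

After an integration by parts, the remaining terms contribute $\sigma$ times
\begin{equation}\label{remaining}
\langle\eta,a\phi+i\bfD_+\psi\rangle-\langle\eta',a\phi'+i\bfD_+'\psi\rangle.
\end{equation}
From $\eta=\partial_+\phi-iA\phi$ we have $\eta-\eta'=\bfD_+\psi-ia\phi'=\bfD_+'\psi-ia\phi$. Therefore
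\[
a\phi+i\bfD_+\psi=i(\eta-\eta')+a\psi,\qquad a\phi'+i\bfD_+'\psi=i(\eta-\eta')-a\psi.
\]
So \eqref{remaining} equals $\langle\eta-\eta',i(\eta-\eta')\rangle+\langle\eta+\eta',a\psi\rangle$, and the first of these two terms is zero.
\end{proof}

\subsection{Uniqueness of weak solutions}

We use the following standard substitute for the false embedding $H^1\subset L^\infty$.

\begin{lemma}[Product estimate]\label{lem:product}
For $g,\psi\in H^1(\R^2)$ and $0<\theta\leq1$,
\[
\|g\psi\|_{L^2}^2\lesssim\theta^{-1}\|g\|_{H^1}^2\|\psi\|_{H^1}^{2\theta}\|\psi\|_{L^2}^{2-2\theta},
\]
with a constant independent of $\theta$.
\end{lemma}

\begin{proof}
Let $p=4/\theta$ and $\frac1r=\frac12-\frac1p$. The Hausdorff-Young and H\"older inequalities give
\[
\|g\|_{L^p}\leq\bigl\|(1+|\xi|^2)^{-1/2}\bigr\|_{L^r}\|g\|_{H^1}=\bigl(\tfrac\pi2(p-2)\bigr)^{1/r}\|g\|_{H^1}\lesssim\sqrt p\,\|g\|_{H^1}.
\]
Also $\|\psi\|_{L^r}\leq\|\psi\|_{L^4}^\theta\|\psi\|_{L^2}^{1-\theta}$. Multiply the two bounds and use \eqref{sobolev}.
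\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
We use the notation of Lemma \ref{lem:identity}. Constants may depend on the energy bounds for $u$ and $u'$, but not on $\theta$. Let $m:=\|(|\phi|+|\phi'|)\psi\|_{L^2}$. Then $\|\curl a\|_{L^2}=\|\rho-\rho'\|_{L^2}\leq m$, so the right side of \eqref{identity} is at most
\[
C\|a\psi\|_{L^2}+m\|\dv a\|_{L^2}+Cm^2.
\]
We absorb $\|\dv a\|_{L^2}$ into the left side and add the inequality $\|\curl a\|_{L^2}^2+\|a\|_{L^2}^2\leq m^2+y$. By \eqref{sobolev}, this gives
\begin{equation}\label{diff-ineq}
\frac{dy}{dt}+\|a\|_{H^1}^2\leq C\bigl(\|a\psi\|_{L^2}+m^2+y\bigr).
\end{equation}

Let $K:=1+\|(a,\psi)\|_{H^1}^2$, which is integrable on $[0,T]$, and let $0<\theta<1$. Then $y\leq Ky^{1-\theta}$. By \eqref{amplitude} and Lemma \ref{lem:product},
\[
m^2\lesssim y+\|(h+h')\psi\|_{L^2}^2\lesssim\theta^{-1}Ky^{1-\theta},\qquad\|a\psi\|_{L^2}\lesssim\|a\|_{H^1}\bigl(\theta^{-1}Ky^{1-\theta}\bigr)^{1/2}.
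\]
Inserting these bounds in \eqref{diff-ineq} and absorbing $\|a\|_{H^1}$, we arrive at
\[
\frac{dy}{dt}\leq C\theta^{-1}Ky^{1-\theta}.
\]
Hence $\frac d{dt}(y+\varepsilon)^\theta\leq CK$ for every $\varepsilon>0$. If $y(t_0)=0$, then integrating and letting $\varepsilon\to0$ gives
\[
y(t)\leq\Bigl(C\int_{t_0}^tK\,dt'\Bigr)^{1/\theta}\qquad\text{for }t\geq t_0.
\]
Letting $\theta\to0$, we see that $y(t)=0$ as long as $C\int_{t_0}^tK\,dt'\leq\frac12$. Since $y(0)=0$, finitely many such steps show that $y$ vanishes on $[0,T]$.
\end{proof}

\subsection{Finite-energy solutions are weak solutions}

Continuity in $\frX$ does not by itself place $u(t)-u^\ini$ in $L^2$. This has to be deduced from the equation.

\begin{lemma}\label{lem:unconditional}
Every solution $u\in C_t([0,T]\to\frX)$ of \eqref{CSS}, \eqref{D} is a weak solution of $(\mathrm H_\infty)$ with $\sigma=1$, $f=0$ and $u^\ini=u(0)$.
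\end{lemma}

\begin{proof}
The quantities $\cE[u]$ and $\|A\|_{L^4\cap\dot H^1}$ are bounded on $[0,T]$. By \eqref{H} and \eqref{rhs}, the curve $v=(a,\psi):=u-u^\ini$ is Lipschitz with values in $H^{-1}$. It remains to show that $v$ is bounded in $H^1$. We use the identity
\begin{equation}\label{bessel}
v=(1-\Delta)^{-1}v-(1-\Delta)^{-1}\partial^j(\partial_jv),
\end{equation}
whose first term is bounded in $H^1$. Since $\nabla a$ is bounded in $L^2$, it follows that $a$ is bounded in $H^1$.

By \eqref{amplitude}, we have $|\nabla\phi|\leq|\bfD\phi|+|A|h+|A|$, so $\nabla\psi$ is bounded in $L^2+L^4$. The operator $(1-\Delta)^{-1}\partial^j$ maps $L^2$ to $H^1\subset L^4$, and it is bounded on $L^4$ because its kernel is integrable. Thus \eqref{bessel} shows that $\psi$ is bounded in $L^4$. Now \eqref{expand} gives
\begin{equation}\label{grad-psi}
\partial_j\psi=\bfD_j\phi-\bfD_j^\ini\phi^\ini+iA_j^\ini\psi+ia_j\phi^\ini+ia_j\psi,
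\end{equation}
which is bounded in $L^2$. A second use of \eqref{bessel} shows that $\psi$ is bounded in $H^1$.
\end{proof}

\section{Continuity of the flow map}\label{sec:flow}

Fix $T>0$. By Propositions \ref{prop:exist} and \ref{prop:unique}, each $u^\ini\in\frX$ determines a unique weak solution $u=u^\ini+v$ of $(\mathrm H_\infty)$ with $\sigma=1$ and $f=0$, and this solution obeys the energy inequality. We call it the \textit{DeTurck solution} and write $v=(a,\psi)$. We first show that it conserves energy, and then deduce strong continuity in time and in the data.

\subsection{Conservation of energy}

Put $w:=\dv A+G^\ini$, which belongs to $C_tH^{-1}_x$. Taking the divergence of the first equation in \eqref{sd-eq} and using Lemma \ref{lem:gauss}, we find
\begin{equation}\label{heat}
(\partial_t-\Delta)w=\dv(\overline\phi\eta),\qquad w(0)=\dv A^\ini+G^\ini\in L^2,\qquad\dv a=w-w(0).
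\end{equation}
The Gauss tension field enters only through the initial value. This is why we need no regularity for it beyond $L^2$.

\begin{lemma}[Heat estimate]\label{lem:heat}
Suppose that $w\in C_tH^{-1}_x$ solves $(\partial_t-\Delta)w=\dv g$, where $w(0)\in L^2$ and $g\in L^5_tH^{-1/2}_x$. Then $w\in C_tL^2_x$ and
\[
\|w\|_{L^\infty_tL^2_x}\lesssim_T\|w(0)\|_{L^2}+\|g\|_{L^5_tH^{-1/2}_x}.
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\|e^{t\Delta}\dv\|_{H^{-1/2}\to L^2}\lesssim_Tt^{-3/4}$, and $t^{-3/4}\in L^{5/4}(0,T)$. The bound follows from Duhamel's formula and H\"older's inequality. Continuity follows by approximating $g$ with test functions.
\end{proof}

\begin{proposition}[Conservation of energy]\label{prop:energy}
Let $u=u^\ini+v$ be a DeTurck solution, and let $M$ satisfy \eqref{M}. Then $\dv A\in C_tL^2_x$ and, for every $t\in[0,T]$,
\[
\|v(t)\|_{H^1}\lesssim_M1,\qquad\cE[u(t)]=\cE[u^\ini].
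\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:mult} bounds $\overline\phi\eta$ in $L^\infty_tH^{-1/2}_x$. By \eqref{heat} and Lemma \ref{lem:heat}, $\dv a$ belongs to $C_tL^2_x$ with norm $\lesssim_M1$. Then \eqref{coercive} and Lemma \ref{lem:apriori} give $\|v(t)\|_{H^1}\lesssim_M1$ for almost every $t$. Since $v\in C_tL^2_x$, this bound holds for every $t$, and in particular $u(t)\in\frX$. By Lemma \ref{lem:weak}, $\cF[u(t)]$ is weakly continuous, so $\cE[u(t)]$ is lower semicontinuous. Hence $\cE[u(t)]\leq\cE[u^\ini]$ for every $t$.

For the reverse inequality, fix $\tau\in(0,T]$ and let $\widetilde u(t):=u(\tau-t)$ on $[0,\tau]$. Then
\[
\partial_t\widetilde u=+i\nabla\cE[\widetilde u]+\Gamma_{\widetilde u}(\dv\widetilde A+f),\qquad f(t):=-2\dv A(\tau-t).
\]
We regard $f\in C_tL^2_x$ as a prescribed function. Then $\widetilde u$ is a weak solution of $(\mathrm H_\infty)$ with this $f$, with $\sigma=-1$ and with data $u(\tau)\in\frX$. By Proposition \ref{prop:unique}, it coincides with the solution given by Proposition \ref{prop:exist}, so it obeys the energy inequality. In other words, $\cE[u(t)]\leq\cE[u(\tau)]$ for almost every $t\in[0,\tau]$. Lower semicontinuity at $t=0$ gives $\cE[u^\ini]\leq\cE[u(\tau)]$.
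\end{proof}

\subsection{The data-to-solution map}

\begin{proposition}[Strong continuity]\label{prop:continuity}
Let $u^{n,\ini}\to u^\ini$ in $\frX$, and let $u^n=u^{n,\ini}+v^n$ and $u=u^\ini+v$ be the corresponding DeTurck solutions. Then $v\in C_tH^1_x$ and
\[
\lim_{n\to\infty}\sup_{t\in[0,T]}\dist_\frX\bigl(u^n(t),u(t)\bigr)=0.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: convergence of $\cF$.} By Lemma \ref{lem:compact} and uniqueness, the whole sequence $v^n$ converges weakly to $v$ in $W$. In particular, $v^n(t)\rightharpoonup v(t)$ in $L^2$ for each $t$. Let $t_n\to t$. Then
\[
\|v^n(t_n)-v^n(t)\|_{H^{-1}}\leq|t_n-t|^{1/2}\|v^n\|_W\longrightarrow0,
\]
and $v^n(t_n)$ is bounded in $H^1$ by Proposition \ref{prop:energy}. Hence $v^n(t_n)\rightharpoonup v(t)$ in $H^1$, and Rellich's theorem gives
\begin{equation}\label{local}
u^n(t_n)\longrightarrow u(t)\qquad\text{in }L^2_\loc(\R^2).
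\end{equation}
By Lemma \ref{lem:weak}, $\cF[u^n(t_n)]\rightharpoonup\cF[u(t)]$ in $L^2$. The norms converge too, because
\[
\cE[u^n(t_n)]=\cE[u^{n,\ini}]\longrightarrow\cE[u^\ini]=\cE[u(t)].
\]
So the convergence is strong. Applied to the constant sequence $u^n=u$, this shows that $\cF[u]\in C_tL^2_x$. Since $t_n\to t$ was arbitrary and $[0,T]$ is compact, it then shows that
\begin{equation}\label{F-converges}
\cF[u^n]\longrightarrow\cF[u]\qquad\text{in }C_tL^2_x.
\end{equation}

\textit{Step 2: continuity in time.} The curve $v$ is continuous in $L^2$ and bounded in $H^1$, so it is continuous in $H^{1/2}$. By Proposition \ref{prop:energy} and Step 1, the fields $\dv a$, $\curl a$ and $\bfD\phi$ are continuous in $L^2$. Then \eqref{sobolev}, \eqref{grad-psi} and Lemma \ref{lem:mult} give $v\in C_tH^1_x$.

\textit{Step 3: convergence in $\frX$.} Fix $t$. The operators of multiplication by $\phi^n(t)$, $\overline{\phi^n(t)}$ and $A_j^n(t)$ are uniformly bounded from $L^2$ to $H^{-1/2}$, by Lemma \ref{lem:mult} and Proposition \ref{prop:energy}. By \eqref{local} they converge on the dense subspace $C_c^\infty$, so they converge strongly.

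Together with \eqref{F-converges}, this gives $\overline{\phi^n}\eta^n\to\overline\phi\eta$ in $H^{-1/2}$ for each $t$. By dominated convergence, the limit holds in $L^5_tH^{-1/2}_x$. Also $w^n(0)\to w(0)$ in $L^2$. Applying Lemma \ref{lem:heat} to $w^n-w$, we obtain
\begin{equation}\label{div-converges}
\dv A^n\longrightarrow\dv A\qquad\text{in }C_tL^2_x.
\end{equation}
Now every term on the right of \eqref{components} converges in $H^{-1}$ for each $t$, with a uniform bound. Integrating in time gives $v^n\to v$ in $C_tH^{-1}_x$. Interpolating with the uniform $H^1$-bound gives $v^n\to v$ in $C_tH^{1/2}_x$. Since the data converge in $\frX$, it follows that $A^n\to A$ in $C_tL^4_x$ and $\phi^n\to\phi$ in $C_t(L^2+L^\infty)_x$.

Finally, $\dv(a^n-a)$ and $\curl(a^n-a)$ tend to zero in $C_tL^2_x$ by \eqref{div-converges} and \eqref{F-converges}. So $\nabla A^n\to\nabla A$ in $C_tL^2_x$ by \eqref{sobolev}. The last two terms in $\dist_\frX$ tend to zero by \eqref{F-converges}.
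\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\frY=\frX$. By Proposition \ref{prop:unique}, the DeTurck solutions for different values of $T$ fit together to form a solution $u$ on $[0,\infty)$. By Proposition \ref{prop:continuity}, $u-u^\ini$ is continuous in $H^1$. Lemma \ref{lem:affine} then shows that $u$ is continuous in $\frX$ and has constant degree. The energy and the Gauss tension field are conserved by Proposition \ref{prop:energy} and Lemma \ref{lem:gauss}. Unconditional uniqueness follows from Lemma \ref{lem:unconditional} and Proposition \ref{prop:unique}, and continuous dependence is Proposition \ref{prop:continuity}.

Now let $\frY=\frE$. Uniqueness is inherited from $\frX$, since the inclusion $\frE\subset\frX$ is continuous. A sequence converges in $\frE$ if and only if it converges in $\frX$ and its Gauss tension fields converge in $H^1\cap L^\infty$. Since $G(t)=G^\ini$, a solution with data in $\frE$ stays in $\frE$, and its continuity in time and in the data carries over from $\frX$ to $\frE$.
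\end{proof}

\end{document}
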